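\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,220mm},centering]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Property R fails in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many hyperbolic homology spheres, each containing a hyperbolic knot of every positive genus whose $0$-surgery is $S^1\times S^2$. The construction extends to any homology $S^1\times S^2$. We also find knots of every positive genus with an $S^1\times S^2$ surgery in the $1/m$-surgery on the square knot, for every $m\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

Gabai's property R theorem \cite{Gab87} says that the unknot is the only knot in $S^3$ with a surgery to $S^1\times S^2$. The homology spheres that admit such a surgery are the boundaries of Mazur manifolds. Kirby and Melvin \cite{KM78}, \cite[Problem~1.16]{Kir97} asked whether the knot is always unique up to homeomorphism of the homology sphere. Kim and Park \cite{KP19}, and independently Hayden, Mark and Piccirillo \cite{HMP19}, found infinitely many homology spheres containing two inequivalent knots of this kind. Some of the homology spheres in \cite{HMP19} are hyperbolic. We show that a single homology sphere can contain such knots of every positive Seifert genus.

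\begin{theorem}\label{thm:main}
There are infinitely many hyperbolic homology spheres $Y$ such that, for every $g\geq1$, $Y$ contains a hyperbolic knot of genus $g$ whose $0$-surgery is $S^1\times S^2$.
\end{theorem}

These knots have pairwise non-homeomorphic exteriors. The range of genera is as large as possible, since genus zero forces $Y=S^3$.

Gabai proved more than property R. For a closed oriented $3$-manifold $M$ with $H_1(M)\cong\ZZ$, let $g(M)$ be the least genus of a closed connected orientable non-separating surface in $M$. A knot in a homology sphere whose $0$-surgery is $M$ has genus at least $g(M)$, and equality holds for knots in $S^3$ \cite[Corollary~8.3]{Gab87}. Theorem~\ref{thm:main} is a special case of the following result, which says that for every $M$ this equality fails by every possible amount in one homology sphere.

\begin{theorem}\label{thm:general}
Let $M$ be a closed connected oriented $3$-manifold with $H_1(M)\cong\ZZ$. There are infinitely many hyperbolic homology spheres $Y$ such that, for every $g>g(M)$, $Y$ contains a hyperbolic knot of genus $g$ whose $0$-surgery is $M$.
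\end{theorem}

If we drop hyperbolicity, there are very simple examples. Let $Q=T_{2,3}\#T_{2,-3}$ be the square knot.

\begin{theorem}\label{thm:square}
For all integers $m\neq0$ and $g\geq1$, the homology sphere $S^3_{1/m}(Q)$ contains a knot of genus $g$ whose $0$-surgery is $S^1\times S^2$.
\end{theorem}

For $m=\pm1$ these examples have the smallest possible Heegaard Floer homology. Indeed, suppose that a homology sphere $Y$ has an $S^1\times S^2$ surgery. If the odd number $\dim\widehat{HF}(Y)$ is $1$, then the knot is the unknot in $S^3$ \cite[Proposition~3.2]{HMP19}. It cannot be $3$, because Hom and Lidman \cite{HL22} showed that no graded piece of $HF_{\mathrm{red}}(Y)$ is one-dimensional. On the other hand, $Q$ is alternating with signature $0$ and determinant $9$, which gives $\dim\widehat{HF}(S^3_{\pm1}(Q))=5$ by \cite{OS03,OS08}.

The proofs have three steps. We first find framed knots $k_n$ in a genus two handlebody whose surgeries are all homeomorphic relative to the boundary. This step uses twisting along annuli, an idea due to Osoinach \cite{Oso06} and developed in \cite{AJLO15,BBL15}. Next we embed the handlebody in $M$ and compute the genera of the dual knots with Gabai's sutured manifold theory \cite{Gab83}. Finally we choose the embedding. A complicated one, supplied by a theorem of Myers \cite{Mye93}, gives Theorem~\ref{thm:general}, and the simplest ones give Theorem~\ref{thm:square}. Related infinite families attached to the square knot are the two-component links of Gompf, Scharlemann and Thompson \cite{GST10} and the ribbon disks of Meier and Zupan \cite{MZ23}.

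We do not classify the knots with an $S^1\times S^2$ surgery in any of our examples. In particular, we do not know whether infinitely many inequivalent ones can have the same genus.

Homology has integer coefficients. For a subcomplex $L$ of a manifold $M$, we write $M\sm L$ for the complement of an open regular neighborhood of $L$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

Let $S$ be the torus $(\RR/\ZZ)^2$, with coordinates $(u,v)$, minus the open disk of radius $\epsilon=\frac1{20}$ about $(\frac12,\frac12)$. Let $H=S\times[0,2]$, with third coordinate $z$. This is a genus two handlebody. The disks $D=\{u=\frac12\}$ and $D'=\{v=\frac12\}$ in $H$ are disjoint, and they are dual to the circles $x=\{v=0\}$ and $y=\{u=0\}$ of $S$, respectively.

Let $\widetilde S\subset\RR/\ZZ\times\RR$ be the cover of $S$ that unwraps $v$, and let $\widetilde S[a,b]$ be the part where $a\leq v\leq b$. Write $x_j$ for the circle $\{v=j\}$, oriented by $u$, and $\delta_j$ for the boundary circle centered at $(\frac12,j+\frac12)$. Put $\theta(u,v)=(u,v-1)$.

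The map $(u,v)\mapsto(u,v,v)$ properly embeds the four-holed sphere $R=\widetilde S[0,2]$ in $H$, as a spiral with two turns. Let $k\subset R$ be the closed polygon with successive vertices
\[
(0,1),\ (\tfrac18,\tfrac14),\ (\tfrac34,\tfrac14),\ (\tfrac34,\tfrac34),\ (\tfrac14,\tfrac54),\ (\tfrac14,\tfrac74),\ (\tfrac78,\tfrac74),\ (1,1).
\]
As Figure~\ref{fig:k} shows, $k$ cuts $R$ into pairs of pants $R_1\supset x_0\cup\delta_1$ and $R_2\supset x_2\cup\delta_0$.

\begin{figure}[htb]
\begin{tikzpicture}[x=5.5cm,y=2.2cm]
\draw (0,0)--(1,0) node[right]{$x_0$};
\draw (0,2)--(1,2) node[right]{$x_2$};
\draw[dotted] (0,1)--(1,1) node[right]{$x_1$};
\draw[dashed] (0,0)--(0,2) (1,0)--(1,2);
\draw (.5,.5) circle[radius=1.6mm];
\draw (.5,1.5) circle[radius=1.6mm];
\node at (.58,.5){$\delta_0$};
\node at (.58,1.5){$\delta_1$};
\draw[very thick] (0,1)--(.125,.25)--(.75,.25)--(.75,.75)--(.25,1.25)--(.25,1.75)--(.875,1.75)--(1,1);
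\node at (.88,.4){$R_1$};
\node at (.12,1.6){$R_2$};
\node at (.25,.35){$k$};
\end{tikzpicture}
\caption{The curve $k\subset R$. The dashed sides are identified.}\label{fig:k}
\end{figure}

Choose $\varphi\colon\RR/\ZZ\to\RR/\ZZ$ that vanishes outside $[-\frac18,\frac18]$ and increases once around the circle on this interval. The twist $\tau(u,v,z)=(u-\varphi(v),v,z)$ is a homeomorphism of $H$ preserving $R$. For $n\geq0$, let $k_n=\tau^n(k)$, framed by $R$. Let $Z$ be the result of surgery on $H$ along $k=k_0$.

\begin{proposition}\label{prop:same}
For every $n$, surgery on $H$ along $k_n$ gives a manifold that is homeomorphic to $Z$ by a homeomorphism restricting to the identity on $\partial H$.
\end{proposition}

\begin{proof}
Meridian disks of the surgery solid torus cap off $R_1$ and $R_2$ to disjoint annuli $A_1,A_2\subset Z$, with $\partial A_1=x_0\cup\delta_1$ and $\partial A_2=x_2\cup\delta_0$. Write $T_c$ for the right-handed Dehn twist about $c\subset\partial H$. Twists along $A_1$ and $A_2$ are homeomorphisms of $Z$ that restrict on the boundary to $T_{x_0}T_{\delta_1}^{-1}$ and $T_{x_2}T_{\delta_0}^{-1}$. Since $\delta_0$ and $\delta_1$ are isotopic in $\partial H$, the mapping class $T_{x_0}T_{x_2}^{-1}$ extends over $Z$. This is the class of $\tau^{\pm1}|_{\partial H}$, so some homeomorphism $\sigma$ of $Z$ agrees with $\tau$ on $\partial H$. Now $\tau^n$ induces a homeomorphism from $Z$ to the surgery along $k_n$. Precompose it with $\sigma^{-n}$.
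\end{proof}

\begin{proposition}\label{prop:book}
Let $P$ be a pair of pants.
\begin{enumerate}
\item The manifold $Z$ is obtained by gluing $P\times I$ to a solid torus $V$, identifying $\partial P\times I$ with three parallel longitudinal annuli in $\partial V$. The core $\alpha$ of $V$ is isotopic to $x_0$.
\item Each of $Z$, $Z\sm\alpha$ and $H\sm k_n$ is irreducible. In each of them $\partial H$ is incompressible, and every incompressible torus is boundary parallel.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Cutting $H$ along $R$ gives
\[
W=\{(u,v,z)\in\widetilde S\times[0,2] : v\leq z\leq v+1\}.
\]
This is a thickening of the planar surface $\Pi=\widetilde S[-1,2]$. Its bottom face contains a copy $R^b=\{z=v\}$ of $R$, and its top face contains a copy $R^t=\{z=v+1\}$ lying over $\theta(R)$. We use the contractible strip $0\leq u\leq\frac12$ as base point. Then $\pi_1(W)$ is free on $x_{-1},x_0,x_1,x_2$, and the two copies of $k$ represent
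\begin{equation}\label{eq:words}
x_0x_1^{-1}x_2\qquad\text{and}\qquad x_{-1}x_0^{-1}x_1.
\end{equation}

Cutting $Z$ along $A_1\cup A_2$ gives the manifold $W'$ obtained by attaching $2$-handles to $W$ along these two curves. The disks lying over $\{u=\frac12,\ v>\frac32\}$ and $\{u=\frac12,\ v<-\frac12\}$ are geometrically dual to the two curves. Hence $W'$ is a handlebody, and $\pi_1(W')$ is free on $x_0,x_1$. Since $x_{-1}=x_1^{-1}x_0$ in this group, the inclusion of the pair of pants $P=\widetilde S[-1,0]\times\{0\}$ in $W'$ induces an isomorphism on $\pi_1$. Thus $(W',P)\cong(P\times I,P\times0)$ by \cite[Theorem~10.2]{Hem76}.

The rest of $\partial W'$ consists of the pair of pants $\widetilde S[1,2]\times\{2\}$ and three annuli, which we may take to be $\partial P\times I$. Write $A_i^b$ and $A_i^t$ for the bottom and top copies of $A_i$. The annulus starting at the boundary circle $x_0$ of $P$ contains $A_1^b$. The one starting at $\delta_{-1}$ contains $A_2^t$. The one starting at $x_{-1}$ is the union of $A_1^t$, the vertical annulus over $\delta_0$, and $A_2^b$. Let $V$ be a collar of this third annulus in $W'$. Regluing $A_i^b$ to $A_i^t$ gives (1).

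(2) The three gluing annuli are incompressible in both $P\times I$ and $V$, so $Z$ is irreducible and $\alpha$ is not null-homotopic. No closed curve on $\partial(P\times I)$ or $\partial V$ meets these annuli in exactly one spanning arc. By the usual innermost circle and outermost arc argument, a compressing disk for $\partial Z$ could therefore be chosen disjoint from them. But the parts of $\partial Z$ in $P\times I$ and in $V$ are incompressible there. So $\partial H$ is incompressible in $Z$, and hence in its submanifolds $Z\sm\alpha$ and $H\sm k$. These submanifolds are irreducible because $\alpha\subset Z$ and $k\subset H$ do not lie in balls.

Let $T$ be an incompressible torus in $Z$ or $Z\sm\alpha$, meeting the gluing annuli minimally. Each component of $T\cap(P\times I)$ is an incompressible annulus with boundary in $\partial P\times I$. Different boundary circles of $P$ are not homotopic, so such an annulus is parallel into one component of $\partial P\times I$. This contradicts minimality. Hence $T$ lies in $V$, which is impossible, or in $V\sm\alpha$, where it is boundary parallel.

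Finally, let $T$ be an incompressible torus in $H\sm k\cong H\sm k_n$, meeting the incompressible surface $R_1\cup R_2$ minimally. The intersection is nonempty, since $W$ is a handlebody. Each circle of intersection is parallel to one of $x_0,x_2,\delta_0,\delta_1,k$, and its top copy is then parallel to $x_{-1},x_1,\delta_{-1},\delta_0,\theta(k)$, respectively. Apart from the repeated $\delta_0$, these ten curves are distinct in $H_1(\Pi)$, even up to sign.

The circles cut $T$ into incompressible annuli in $W$. An annulus joining the two faces must have both ends parallel to $\delta_0$ in $\Pi$. An annulus with both ends on one face is parallel into that face \cite[Corollary~3.2]{Wal68}, and by minimality it is parallel to a neighborhood of $k$ or $\theta(k)$. Both copies of each intersection circle are ends of annuli, so all the circles are parallel to $k$. Thus $T$ can be isotoped into a collar of the torus boundary of $H\sm k$, and it is boundary parallel.
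\end{proof}

Now let $M$ be as in Theorem~\ref{thm:general}. Suppose that $H$ is embedded in $M$, and that $G\subset M$ is a closed connected oriented surface of genus $h$, transverse to $\partial H$, with $G\cap H=D$. Each $k_n$ has algebraic intersection number $\pm1$ with $G$, so it generates $H_1(M)$. Put $E=M\sm H$. By Proposition~\ref{prop:same}, surgery on each $k_n$ gives the same homology sphere
\[
Y=Z\cup_{\partial H}E.
\]
Let $K_n\subset Y$ be the dual knot of $k_n$. The surgery on $K_n$ that returns $M$ is its $0$-surgery, because $b_1(M)=1$.

To compute the genus of $K_n$, let $\delta=\partial S\times\{1\}$ and $N=M\sm(G\cup\delta)$. The surface $G$ cuts $\delta$ into two arcs, one attached to each side of $G$. So $N$ has two boundary components, each of genus $h+1$.

\begin{proposition}\label{prop:genus}
Suppose that $N$ is irreducible, and that no closed connected surface of genus at most $h$ in $N$ separates the two components of $\partial N$. Then $K_n$ has genus $h+n+1$ for every $n\geq0$.
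\end{proposition}

\begin{proof}
Put $r=n+1$, and coorient $G$ by $u$. The knot $k_n$ is the union of an arc on which $u$ is non-decreasing and an arc on which $u$ is non-increasing. It meets $G$ in positive points $p_0,\dots,p_r$, followed by negative points $q_r,\dots,q_1$.

Cut $M$ along $G$. The arc $[p_r,q_r]$ of $k_n$, which we call the \emph{cap}, is parallel in $R$ to the half of $\delta_0$ where $u\geq\frac12$. The arc $[q_1,p_0]$, the \emph{cup}, is parallel in $R$ to the half of $\delta_1$ where $u\leq\frac12$. These parallelisms are disjoint, so the exterior of the cap and the cup is homeomorphic to $N$. The other $2r-1$ arcs of $k_n$ join the two components of $\partial N$. Let $N'$ be their exterior in $N$, regarded as a sutured manifold with a meridional suture around each arc.

We claim that $N'$ is taut. It is irreducible because $N$ is. Let $\Omega$ be a surface with boundary in the sutures that is homologous to $R_\pm(N')$, and cap it off with disks to a closed surface in $N$. Every closed connected surface in $N$ separates, since a loop disjoint from $G$ is null-homologous in $M$. So some component of the capped surface separates the two components of $\partial N$. This component has genus at least $h+1$ and meets all $2r-1$ arcs. Hence the Thurston complexity of $\Omega$ is at least $2h+2r-1=-\chi(R_\pm(N'))>0$. Thus $R_\pm(N')$ are norm minimizing. They are also incompressible, since a compression would lower their complexity. This proves the claim.

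Let $X=M\sm k_n=Y\sm K_n$, and let $G'$ be a copy of $G$ pushed to its negative side. The points of $k_n\cap(G\cup G')$ occur in the cyclic order
\[
p_0',\,p_0,\,p_1',\,p_1,\dots,p_r',\,p_r,\,q_r,\,q_r',\dots,q_1,\,q_1'.
\]
Write a collar of $\partial X$ as $S^1\times\mathcal A$, where $S^1$ is the meridian of $k_n$ and $\mathcal A=k_n\times I$. Mark the points above on the component of $\partial\mathcal A$ away from $\partial X$. Draw the following disjoint arcs in $\mathcal A$, as in Figure~\ref{fig:arcs}:
\begin{itemize}
\item arcs $p_iq_i$ for $1\leq i\leq r$ and $p_i'q_i'$ for $2\leq i\leq r$, nested around the cap;
\item an arc $q_1'p_0'$ parallel to the cup;
\item two spanning arcs, starting at $p_0$ and at $p_1'$.
\end{itemize}
Let $F$ be the union of the part of $G\cap X$ outside the collar with the product of $S^1$ and the arcs having unprimed endpoints. Define $F'$ similarly from $G'$ and the remaining arcs. Then $F$ and $F'$ are disjoint Seifert surfaces for $K_n$, each of genus $h+r$.

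\begin{figure}[htb]
\begin{tikzpicture}[x=.85cm,y=.6cm]
\draw (0,0)--(11,0) (0,-3.2)--(11,-3.2);
\draw[dashed] (0,0)--(0,-3.2) (11,0)--(11,-3.2);
\draw[very thick] (1,0)--(1,-3.2);
\draw (2,0)--(2,-3.2);
\draw[very thick] (3,0) arc (180:360:2.5);
\draw (4,0) arc (180:360:1.5);
\draw[very thick] (5,0) arc (180:360:.5);
\draw (9,0) arc (180:360:.5);
\foreach \a/\b in {1/{p_0},2/{p_1'},3/{p_1},4/{p_2'},5/{p_2},6/{q_2},7/{q_2'},8/{q_1},9/{q_1'},10/{p_0'}}
  \node[above] at (\a,0){$\b$};
\end{tikzpicture}
\caption{The arcs in $\mathcal A$ for $r=2$. Thick arcs belong to $F$, and thin arcs to $F'$.}\label{fig:arcs}
\end{figure}

The arcs cut $\mathcal A$ into two bigons, some rectangles and one octagon. The bigons lie along the cap and the cup. Every other segment between consecutive marked points has endpoints of equal sign, so its product with $S^1$ is a product annulus in the sutured manifold $X\sm(F\cup F')$. Decompose along all of these annuli. The rectangles and the thin region between $G'$ and $G$ give product sutured manifolds. The octagon gives a solid torus with four longitudinal sutures. The only other piece is $N'$, to which the bigons add collars. All of these are taut, so $X\sm(F\cup F')$ is taut \cite[Lemma~3.12]{Gab83}. Therefore $F$ is a leaf of a taut foliation of $X$, and it has minimal genus \cite[Corollary~5.3 and Theorem~2.5]{Gab83}.
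\end{proof}

To choose the embedding we use two results of Myers. A compact connected orientable $3$-manifold with nonempty boundary is \emph{excellent} if it is irreducible, has incompressible boundary, is not a ball, and all of its properly embedded incompressible annuli and tori are boundary parallel.

\begin{theorem}[{\cite[Theorem~1.1 and Lemma~2.1]{Mye93}}]\label{thm:myers}
Let $B$ be a compact connected orientable $3$-manifold with nonempty boundary and no boundary spheres.
\begin{enumerate}
\item Every properly embedded arc in $B$ is homotopic, relative to its endpoints, to an arc with excellent exterior.
\item Suppose that cutting $B$ along a connected properly embedded two-sided surface $\Sigma$ with $\chi(\Sigma)<0$ gives an excellent manifold $B'$. If the two copies of $\Sigma$ and their complement in $\partial B'$ are incompressible in $B'$, then $B$ is excellent.
\end{enumerate}
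\end{theorem}

If $g(M)\geq1$, let $G$ be a non-separating surface of genus $h=g(M)$, and let $J$ be a knot meeting $G$ transversely in one point. If $g(M)=0$, write $M=M'\#(S^1\times S^2)$ and let $J=S^1\times\{\mathrm{pt}\}$. In this case let $G$ be the sphere $\{\mathrm{pt}\}\times S^2$ with a small handle added away from $J$, so that $h=1$.

Embed the solid torus $H\sm D'$ as a tubular neighborhood of $J$ meeting $G$ in $D$. Embed the remaining $1$-handle of $H$ along an arc in $M\sm(G\cup J)$, chosen so that $y$ is null-homotopic in $M$. By Theorem~\ref{thm:myers}(1), we can also arrange that
\[
E'=M\sm(G\cup H)
\]
is excellent. The framing of the $1$-handle is arbitrary.

\begin{proposition}\label{prop:hyp}
For such an embedding, the manifolds $Y$, $Y\sm\alpha$ and $Y\sm K_n$ are hyperbolic, and $K_n$ has genus $h+n+1$.
\end{proposition}

\begin{proof}
The manifold $E'$ is $E$ cut along $\Sigma=G\sm D$, and $\chi(\Sigma)<0$. The complement of the two copies of $\Sigma$ in $\partial E'$ is a twice-punctured torus. These three subsurfaces of $\partial E'$ have essential boundary, so they are incompressible in $E'$. By Theorem~\ref{thm:myers}(2), $E$ is excellent.

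Each manifold in the statement is the union of $E$ and a manifold from Proposition~\ref{prop:book}(2). So it is irreducible and contains $\partial H$ as an incompressible surface. Any incompressible torus can be isotoped off $E$, and is therefore boundary parallel. The manifold is not Seifert fibered, since otherwise $\partial H$ would be horizontal and $E$ would be an $I$-bundle. Hence it is hyperbolic by Thurston's theorem for Haken manifolds \cite{Thu82}.

It remains to check the hypotheses of Proposition~\ref{prop:genus}. Let $C$ be the annulus obtained by cutting $S$ along $\{u=\frac12\}$. Its core is $y$, and $N$ is obtained by gluing $C\times[0,2]$ to $E'$ along $C\times\{0,2\}$. These two annuli cut $\partial E'$ into two surfaces, each of genus $h\geq1$ with two boundary circles. So the annuli are essential and not parallel in $\partial E'$. It follows that $N$ is irreducible and that $y$ is not null-homotopic in $N$.

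Suppose that a closed connected surface $G_1\subset N$ of genus at most $h$ separates the components of $\partial N$. After compressing and discarding components, we may assume that $G_1$ is incompressible in $N$. It is not a sphere, since $N$ is irreducible. Isotope it to meet $C\times[0,2]$ in vertical annuli over cores of $C$. A spanning arc of $C$ joins the two components of $\partial N$, so the number of these annuli is odd. Their cores are homotopic to $y$ in $N$, and so are essential in $G_1$.

If $g(M)\geq1$, then $G_1$ is a non-separating surface of least genus in $M$, so it is $\pi_1$-injective in $M$. This is impossible because $y$ is null-homotopic in $M$. If $g(M)=0$, then $G_1$ is a torus, and $G_1\cap E'$ consists of incompressible annuli. By parity, one of them joins $C\times\{0\}$ to $C\times\{2\}$. It is not boundary parallel, which contradicts the excellence of $E'$.
\end{proof}

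\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
It suffices to prove Theorem~\ref{thm:general}. Take $Y$ as in Proposition~\ref{prop:hyp}. If $g(M)\geq1$, the knots $K_n$ realize every genus greater than $g(M)$. If $g(M)=0$, they realize every genus $g\geq2$, and we claim that $\alpha$ supplies genus one.

The knot $\alpha$ is isotopic to $x_0$, and through $A_1$ to $\delta_1$, which bounds a punctured torus in $\partial H$. Since $\alpha$ is hyperbolic, its genus is exactly one. The same surfaces show that the Seifert framing of $x_0$ in $Y$ is the framing given by $\partial H$, or equivalently by $R$. So the $0$-surgery on $\alpha$ is the surgery on $x_0\cup k\subset M$ with the framings given by $R$. Perform the surgery on $x_0$ first. Since $x_0$ is isotopic to $S^1\times\{\mathrm{pt}\}$, the result is $M'$. Consider the union of $R_1$, the surface $S\times\{0\}$, and the annulus in $\partial S\times[0,2]$ between $\delta_1$ and $\partial S\times\{0\}$. Outside a neighborhood of $x_0$, this is an embedded planar surface bounded by $k$ and three curves of the surgery slope. Hence $k$ is a $0$-framed unknot in $M'$, and the $0$-surgery on $\alpha$ is $M'\#(S^1\times S^2)=M$.

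To obtain infinitely many homology spheres, precompose the embedding of $H$ with $m$ full twists along $D'$. This only changes the framing of the $1$-handle, so everything above applies to the resulting homology sphere $Y_m$. For a suitable direction of twisting, $Y_m$ is the $1/m$-surgery on $\gamma=\partial D'\subset Y$ with respect to the framing from $\partial H$. This is the Seifert framing, since all the $Y_m$ are homology spheres. The surgery formula for the Casson invariant \cite{AM90} gives
\[
\lambda(Y_m)=\lambda(Y)+\tfrac m2\,\Delta_\gamma''(1),
\]
where $\Delta_\gamma$ is the symmetrized Alexander polynomial of $\gamma\subset Y$.

Put $\Lambda=\ZZ[t^{\pm1}]$ and $f=t-1+t^{-1}$. The infinite cyclic cover of $M\sm\gamma$ dual to the disk $D'$ has first homology $\Lambda$, generated by a lift of $x$. By \eqref{eq:words}, a suitable lift of $k$ represents $f$. So the Alexander module of $\gamma\subset Y$ surjects onto $\Lambda/(f)$, with kernel generated by a lift of the meridian of $k$. The three points of $k\cap G$ have signs $+,-,+$ and lie in consecutive sheets of the cover, so a lift of $G\sm k$ shows that $f$ annihilates this kernel. Since $f$ is irreducible, $\Delta_\gamma$ is $f$ or $f^2$. Thus $\Delta_\gamma''(1)$ is $2$ or $4$. Hence $|\lambda(Y_m)|\to\infty$, and the $Y_m$ include infinitely many homeomorphism types.
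\end{proof}

\section{Proof of Theorem~\ref{thm:square}}

Let $M=\RR/\ZZ\times(\mathbb C\cup\{\infty\})$, and let $G$ be the sphere $\{u=\frac12\}$. Embed $H$ in $M$ by
\[
(u,v,z)\longmapsto\bigl(u,(1+z)e^{2\pi iv}\bigr).
\]
Then $R$ lies in an embedded annulus, the product of $\RR/\ZZ$ with a spiral arc, and $k$ is a core of this annulus. So $k$ is isotopic to $S^1\times\{\mathrm{pt}\}$, and $Y=S^3$. As before, let $\gamma=\partial D'\subset Y$.

\begin{proposition}\label{prop:square}
The knot $\gamma\subset S^3$ is the square knot.
\end{proposition}

\begin{proof}
Cut $M$ along $G$ and cap off with two balls. In the resulting $3$-sphere, $y$ is an unknot with exterior $E'$ and meridian $\gamma$. So $E'$ is a solid torus with longitude $\gamma$. The exterior of $\gamma$ in $Y$ is therefore homeomorphic to $Y\sm E'$, which is $Z$ with a $2$-handle attached along $\partial D$. We compute its fundamental group, using the notation in the proof of Proposition~\ref{prop:book}.

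The base point is the contractible part $L$ of $W$ where $0\leq u\leq\frac12$. For a point $p$ of $R_1$ or $R_2$ off $k$ with $0\leq u\leq\frac12$, let $e(p)$ be the loop that runs in $L$ to the copy of $p$ in $R^b$, crosses $R$, and returns in $L$ from the copy in $R^t$. If $w$ is a path in $R$ from $p$ to $p'$ that misses $k$, then
\begin{equation}\label{eq:slide}
e(p')=w^{-1}e(p)\,\theta(w).
\end{equation}
Put $s=e(0,0)$, $t=e(0,2)$, $a=x_0$ and $b=x_1$. By \eqref{eq:words}, we have $x_{-1}=b^{-1}a$ and $x_2=ba^{-1}$ in $\pi_1(W')$. Regluing $A_1$ and $A_2$ gives
\begin{equation}\label{eq:Z}
\pi_1(Z)=\langle a,b,s,t\mid s\,b^{-1}a\,s^{-1}=a,\ \ t\,b\,t^{-1}=ba^{-1}\rangle.
\end{equation}

The curve $\partial D$ lies in $\{u=\frac12\}$. It crosses $R$ successively at
\[
v=0,\quad\tfrac12-\epsilon,\quad\tfrac32-\epsilon,\quad2,\quad\tfrac32+\epsilon,\quad\tfrac12+\epsilon,
\]
with signs $+,-,-,-,+,+$. Within the strip $0\leq u\leq\frac12$, the first point can be joined to $(0,0)$ without crossing $k$, and the second, fourth and sixth can be joined to $(0,2)$. The third and fifth are reached from $(0,0)=(1,0)$ by paths in $R_1$ through $u>\frac12$. These paths represent $x_1^{-1}$ and $x_2^{-1}$, respectively (see Figure~\ref{fig:k}). By \eqref{eq:slide} and the relation $x_2=tx_1t^{-1}$,
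\[
\partial D=s\,t^{-1}(x_1sx_0^{-1})^{-1}\,t^{-1}(x_2sx_1^{-1})\,t
=s\,t^{-1}a\,s^{-1}t^{-1}s\,b^{-1}t.
\]

Put $c=sb^{-1}$ and $d=ctc^{-1}$. The second relation in \eqref{eq:Z} says that
\[
a=tb^{-1}t^{-1}b=ts^{-1}d^{-1}s.
\]
Substituting this gives $\partial D=d^{-1}t^{-1}ct$. So the $2$-handle imposes $c=tdt^{-1}$, and then $d=ctc^{-1}$ becomes $dtd=tdt$. The first relation in \eqref{eq:Z} is $ca=as$. It becomes $ds^{-1}d^{-1}=s^{-1}d^{-1}s$, that is, $dsd=sds$. Hence
\[
\pi_1(S^3\sm\gamma)=\langle d,s,t\mid dsd=sds,\ dtd=tdt\rangle.
\]
This is the group of a connected sum of two trefoils, and the only knots with this group are the square knot and the two granny knots \cite{FW78}. Finally, $\gamma$ is an unknot in $M=\partial(S^1\times B^3)$, and attaching a $2$-handle to $S^1\times B^3$ along $k$ gives $B^4$. So $\gamma\subset S^3$ is slice. The granny knots have signature $\pm4$, so $\gamma=Q$.
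\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Precompose the embedding of $H$ with $m$ full twists along $D'$. By Proposition~\ref{prop:square}, the resulting homology sphere is $Y_m=S^3_{1/m}(Q)$. It contains the knots $K_n$, whose $0$-surgeries are $S^1\times S^2$.

In the $3$-sphere obtained by cutting $M$ along $G$ and capping off, the annulus $C\times\{1\}$ is now unknotted with $\pm m$ full twists, and $N$ is the exterior of its boundary. This link has linking number $\pm m\neq0$, so it is not split. Thus $N$ is irreducible, and in particular no sphere separates its boundary components. Proposition~\ref{prop:genus} applies with $h=0$, so $K_{g-1}$ has genus $g$ for every $g\geq1$.
\end{proof}

\end{document}
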